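# Resonances and Universality in Smoothly Modulated Quasiperiodic Spin Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Real-space decimation predicts that smooth quasiperiodic modulations of Heisenberg and $q>2$ Potts chains flow to the Fibonacci sequence, with a gap $\Delta E\sim e^{-a_0\ln^2L}$. We test this prediction on the quantum Hamiltonian itself, using an exact renormalization group with all errors bounded. For strong discontinuous modulation we prove it. For a class of smooth modulations we prove that it fails, at every $q$. Continuity forces neighboring bonds to resonate at all scales. The detuning of a resonance grows by a factor $\kappa=(q+\sqrt q)/(\sqrt q+2)$ per step, in competition with the length rescaling $\varphi^3$. For $q\ge25$ this produces a new universality class, in which $a_0$ is replaced by $a_0(1-3\ln\varphi/\ln\kappa)$. For $q\le24$, which includes the Heisenberg chain, the flow reverses and runs toward weaker modulation.

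---

Inhomogeneous couplings can change the critical behavior of a quantum spin chain completely. The standard tool at strong inhomogeneity is to freeze the strongest bonds and couple the remaining spins perturbatively [1]. For the Fibonacci Heisenberg chain, Hida and Vieira found in this way that the ratio of weak to strong couplings halves at each step, so that $\ln\Delta E\propto-\ln^2L$ [2,3].

Agrawal, Gopalakrishnan and Vasseur argued that this behavior is generic [4]. They found that decimation sharpens smooth modulations into the Fibonacci sequence, in both Heisenberg and Potts chains, and later extended the picture to two dimensions [5]. These are statements about the decimation rule. Smooth modulations are otherwise best understood in free-fermion models [6], where weak modulation is rigorously irrelevant [7]. We know of no published proof that decimation gives the low-energy spectrum of an interacting quasiperiodic chain.

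Here we give such a proof, and find that the rule needs a correction that changes the universal answer. A continuous modulation always contains adjacent bonds of nearly equal strength, which must be diagonalized together. These resonances are rare, but they control the attractor. Below we define the models, explain the mechanism, and state the theorem and its consequences. The complete proof is in the Supplemental Material.

*Quasiperiodic Heisenberg and Potts chains.*— We study

$$H=-\sum_jJ_jp_j,\qquad p_jp_{j\pm1}p_j=q^{-1}p_j,\tag{1}$$

where $q\ge3$ is an integer and the $p_j$ are orthogonal projections that commute unless adjacent. The Heisenberg chain is $q=4$, with $p_j=\frac14-\vec S_j\cdot\vec S_{j+1}$. In the $q$-state Potts chain the $p_j$ are alternately the bond and transverse-field terms. The SU($n$) singlet-projector chain has $q=n^2$.

Let $\varphi$ be the golden ratio, $\alpha=\varphi^{-2}$ and $\lambda=\varphi^3$. We take $J_j=e^{-\ell_0(\theta+j\alpha)}$, where $\ell_0$ has period one and

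$$\ell_0(u)=\Lambda\Big(\frac{|u|-\alpha/2}{w}\Big)+\psi(u),\qquad |u|\le\tfrac12 .\tag{2}$$

Here $\Lambda$ is the ramp $\min(G,\max(x,0))$, convolved with a fixed smooth even probability density $\chi$ supported in $[-1,1]$. The function $\psi$ is any even periodic function with $\|\psi\|_{C^2}\le1$.

For $w=0$ the first term is read as a step of height $G$, which gives the Fibonacci chain. (We then exclude the countably many $\theta$ that put a bond on the step.) For $w>0$ and $\psi=0$, $\ell_0$ is a smooth, bounded, monotone function of $\cos2\pi u$. This is in the class that Ref. [4] predicts to flow to the Fibonacci sequence.

*Flow of resonances.*— We first give the mechanism heuristically. Freezing a bond $J_2$ generates the coupling $e^{-c}J_1J_3/J_2$, with $c=\ln(q/2)$ [8]. A Fibonacci step freezes all strong bonds and rescales lengths by $\lambda$.

Consider a site whose phase is a small distance $t$ from the value at which its two bonds are equal. Let $x\approx t/w$ be their logarithmic ratio. Decimation maps $x\to x+c\,\mathrm{sgn}\,x$, and this jump is what creates a discrete sequence. Diagonalizing the three-site cluster gives instead a smooth map $x\to g(x)$, with

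$$g(x)=x+c+o(1)\ \ (x\to\infty),\qquad g'(0)=\kappa=\frac{q+\sqrt q}{\sqrt q+2}.\tag{3}$$

Three-site blocks with exactly equal couplings appear already in Refs. [2,3]. What matters here is their response to detuning.

The site needs $\log_\kappa(w/t)$ steps to leave resonance, and only then gains $c$ per step. A typical bond after $m$ steps has $t\sim\lambda^{-m}$. The logarithmic contrast between weak and strong bonds should therefore be

$$G_m=G+cm-\gamma\ln_+(w\lambda^m),\qquad \gamma=c/\ln\kappa,\tag{4}$$

where $\ln_+=\max(\ln,0)$. Decimation misses the last term.

*Quantum critical behavior.*— Our main result is that Eq. (4) governs the true spectrum. Let $F_j$ be the Fibonacci numbers, and let $s(T)$ be any infinite-length limit point of the entropy per site of (1).

**Theorem.** *Fix $q\ge3$. For every sufficiently large $G$ there is $w_*>0$ such that the following holds for $0\le w\le w_*$. Suppose $G_k\ge\sqrt{k+G}$ for all $k\le m$, and put $\Theta=(m+G)^{1/3}$. Then there are numbers $B_0=O(1),B_1,\dots,B_m$ with*

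$$B_{k+1}-B_k=2G_k+O(\ln(k+G))\tag{5}$$

*and the following properties.*

*(i) The open chain of $F_{3m+1}$ bonds whose central bond has phase $0$ has gap $\Delta E=e^{-B_m+O(1)}$ between its two lowest distinct levels.*

*(ii) For $m\ge1$, every $\theta$, and $B_{m-1}+3\Theta\le\ln(1/T)\le B_m-3\Theta$,*

$$s(T)=\tfrac12\lambda^{-m}\ln q\,\big[1+O(e^{-\Theta})\big].$$

*The implied constants depend only on $q$ and $\chi$.*

For $w=0$ the hypothesis holds for all $m$. With $L=F_{3m+1}$ we get

$$-\ln\Delta E=a_0\ln^2L+O(\ln L\ln\ln L),\qquad a_0=\frac{\ln(q/2)}{(3\ln\varphi)^2}.\tag{6}$$

This proves the law of Refs. [2–4] at strong contrast, together with its stability under the smooth perturbation $\psi$.

*Potts model at large $q$.*— We have $\kappa>\lambda$ exactly when $q>q_c=24.48\ldots$. For $q\ge25$ and $w>0$ the hypothesis again holds for all $m$. Equation (6) then holds with $a_0$ replaced by

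$$a=\frac{\ln(q/2)}{(3\ln\varphi)^2}\Big(1-\frac{3\ln\varphi}{\ln\kappa}\Big).\tag{7}$$

By (ii), $\ln s(T)\sim-\sqrt{\ln(1/T)/a}$ as $T\to0$. The coefficient $a$ is independent of $G$, $w$, $\chi$ and $\psi$, and is strictly smaller than $a_0$. Smooth and discontinuous modulations therefore lie in different universality classes. For the SU(5) chain, $a/a_0\approx0.008$.

*Heisenberg chain.*— For $q\le24$ and $w>0$ the contrast grows only until $L\sim1/w$. It then decreases by $\gamma\ln(\lambda/\kappa)$ per step and extrapolates to zero at

$$L_*\sim w^{-\ln\lambda/\ln(\lambda/\kappa)}.\tag{8}$$

The theorem applies up to $L_*^{1-o(1)}$ as $w\to0$. The Heisenberg chain has $\kappa=3/2$, so $L_*\sim w^{-1.39\ldots}$. At that length $-\ln\Delta E$ is only a fraction $1-\ln\kappa/\ln\lambda\approx0.72$ of the decimation value. Thus arbitrarily weak rounding of the step drives the chain away from the Fibonacci fixed point.

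*Conclusion.*— Decimation is asymptotically exact for strong Fibonacci modulation. For the smooth modulations (2) it becomes accurate only after resonances are included, and they divide the models at $q_c$.

Our proof requires steep, reflection-symmetric modulations at the golden frequency. It does not cover a bare cosine, or Potts bonds and fields with independent phases, and it gives no realistic values of $G$ and $w_*$. It also does not determine the fate of the Heisenberg chain beyond $L_*$. A return to the clean critical point seems plausible, but we have not shown it.

---

# Supplemental Material

Throughout, $n=\sqrt q$, $N=m+G$ and $\Theta=N^{1/3}$. A subscript $k$ on $N$ or $\Theta$ replaces $m$ by $k$. Constants $C$ depend only on $q$ and $\chi$.

We choose $G$ large after fixing all constants. Hence powers of $N$ are negligible against $e^{\Theta/1000}$, and $\sum_ke^{-\Theta_k/1000}$ is small. We then choose $w$ small.

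Let $\mathcal A_r$ be the algebra generated by the $p_j$ on $r$ consecutive sites. In each realization the normalized trace is the Markov trace, so $\mathcal A_r$ is Jones' algebra [9] and we may use Temperley–Lieb diagrams. In particular $\mathcal A_0=\mathcal A_1=\mathbb C$ and $\mathcal A_2=\mathrm{span}(1,p)$.

## I. DECIMATION WITH RESONANCES

### A. The three-site cluster

Consider $-J_1p_1-J_2p_2$, with $x=\ln(J_1/J_2)$. Let $|1\rangle$ and $|2\rangle$ be the normalized diagrams with a singlet on the left or right bond and one free line. Their overlap is $1/n$. The ground space is $\tau|1\rangle+|2\rangle$, where

$$e^x=\frac{1+\tau/n}{1+1/(n\tau)} .$$

It acts as a single site, and its gap is at least $(J_1+J_2)/n$.

An adjacent generator on the right projects to a constant plus $Z(x)p$. One on the left gives $Z(-x)p$. Contracting the diagrams,

$$Z(x)=\frac{\tau^2+2\tau/n}{1+\tau^2+2\tau/n}.$$

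Put $\zeta=-\ln Z$, $g(x)=\zeta(-x)-\zeta(x)$ and $\xi(x)=g(x)-x$. With $\nu=(\tau+1/\tau)/n$, differentiation gives

$$g'(x)=\frac{\nu+1}{\nu+2/q}\cdot\frac{\nu+1+1/q}{\nu+1/2+2/q}.$$

For $q>2$ both factors exceed one and decrease with $\nu$. Hence $1<g'\le g'(0)=\kappa$, and $g$ and $\xi$ are increasing and concave on $[0,\infty)$. Expanding in $1/\tau$ shows that $\zeta$, $c-\xi$ and their first two derivatives are $O(e^{-x})$ there.

Since $g(x)=\kappa x+O(x^3)$, an orbit starting at $x<1$ reaches $1$ within $\log_\kappa(1/x)+C$ steps. Afterwards it gains $c$ per step, up to a bounded total loss. Therefore

$$g^m(x)\ge\gamma\ln(\kappa^mx)-C\qquad(x>0).\tag{S1}$$

We also need $\gamma>3/2$, which is equivalent to $n(n+2)^3>4(n+1)^3$. Equality holds at $n=\sqrt2$. The ratio of the two sides has logarithmic derivative $1/n-3/[(n+1)(n+2)]>0$, which proves the claim.

### B. Pattern of the strong bonds

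A site of phase $y$ has bonds of phases $u=y\pm\alpha/2$. Call the arc $|u|<\alpha/2$ type $B$ and its complement type $A$.

Freezing the $B$ bonds leaves the sites with $y\in(\alpha,1-\alpha)$. Give them the new phase $-\lambda(y-\alpha)$. Modulo one, $3\alpha\equiv\varphi^{-4}$ and $5\alpha\equiv-\varphi^{-5}$, so the new phases again advance by $\alpha$. A new $B$ bond is a word $ABA$, and a new $A$ bond is a word $ABABA$.

For a function $f$ of the bond phase, let $\mathcal Lf$ be its alternating sum over that word, with signs $+-+$ or $+-+-+$.

Fix a small $\delta>0$ such that a site with $|y|\le\delta$ has no other such site within distance $25$. Its surroundings are $ABA[BA]ABA$ for $y>0$, and the mirror image for $y<0$. In both cases the site that survives from the bracket has new phase $-\lambda y$.

### C. Resonant windows

For $w>0$ put $\omega_m=w\kappa^{-m}$ and $\bar x_m(t)=g^m(t/w)$. Let $\beta_m$ be the smallest number of the form $\frac12\varphi^{-i}$ with $\bar x_m(\beta_m)\ge\Theta$. Then

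$$\beta_{m+1}\le\beta_m,\quad \bar x_m(\beta_m)\le\varphi\Theta,\quad \beta_m\le\omega_me^{0.67\Theta},\quad \lambda^m\omega_m\le e^{-2\Theta}.\tag{S2}$$

The first inequality follows from $\xi(\Theta)\ge\Theta_{m+1}-\Theta_m$, the second from concavity, and the third from (S1). For the fourth there are two cases.

- If $w\lambda^m\ge1$, then $\gamma\ln(1/\lambda^m\omega_m)=G_m-G$. Here $G_m\ge\sqrt N$, and $G\le\ln N$ for small $w$.
- Otherwise $m\le M=\log_\lambda(1/w)$, and $\lambda^m\omega_m\le\max(w^{1/2},\kappa^{-M/2})$, which suffices for small $w$.

A level-$m$ site with $|y|<\lambda^m\beta_m$ and its two neighbors form a *triple*. Because the windows are nested, the central site contains the bare site of phase $(-\lambda)^{-m}y$. Each $B$ bond outside a triple is a *pair*. Pairs and triples are *clusters*, and bonds outside clusters are *weak*. For $w=0$ there are no triples, and all terms below that involve $\omega_k$ are dropped.

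The level-$(m+1)$ sites are the triples and the sites outside clusters. A new bond consists of $r=2$ or $3$ weak bonds separated by pairs. Its lowest-order coupling is

$$J^{\rm dec}=Z_LZ_R\,(2/q)^{r-1}\prod J_{\rm weak}\Big/\prod J_{\rm pair},\tag{S3}$$

where $Z_{L}$ or $Z_R$ is $1$ at an end that is not a triple. Indeed, the two ends are connected only if each pair stays excited between the imaginary times at which its two weak bonds act. That time integral gives $2/J_{\rm pair}$, and the diagram gives $1/q$.

The exact couplings will be $\ell_{m+1}=-\ln J^{\rm dec}+e_m$, with $\ell_m$ an even function of the bond phase. Define

$$x_m(t)=\ell_m(\alpha/2+\lambda^mt)-\ell_m(\alpha/2-\lambda^mt).$$

Then (S3) reads

$$\ell_{m+1}=\mathcal L\ell_m+\Sigma_m+e_m,\qquad \Sigma_m=c(1+\mathbf 1_A)+v_m .\tag{S4}$$

The function $v_m$ is even. For $0<t<\beta_m$ it equals $\zeta(x_m(t))$ at $\alpha/2-\lambda^{m+1}t$, and $\zeta(x_m(t))+\xi(x_m(t))-c$ at $\alpha/2+\lambda^{m+1}t$. Away from these points and their mirror images it vanishes. Note that $\Sigma_m$ is continuous at $\pm\alpha/2$ when $x_m(0)=0$.

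## II. AN EXACT RENORMALIZATION GROUP

Call level $m$ *admissible* if, for a scale $E_m\le1$ and with $\rho_b=J_b/E_m$, the following hold.

- **(A1)** The largest coupling of each cluster lies in $[2qE_m,N^{C_0}E_m]$, and triples have $|x|\le2\Theta$.
- **(A2)** Weak bonds satisfy $e^{-C_0N}\le\rho_b\le e^{-0.9\Theta}$. Those within distance $20$ of a triple satisfy $\rho_b\le e^{-10\Theta}$.
- **(A3)** $E_m\ge e^{-C_0N^2}$, and $E_m\le e^{-25\Theta}E_{m-1}$ if $m\ge1$.

**Proposition.** *Fix $C_0$ and take $G$ large. There is a translation- and reflection-covariant procedure with the following properties, provided levels $0,\dots,m$ are admissible.*

*It brings $H$ unitarily to the form (S6) below and produces $\ell_{m+1}=-\ln J^{\rm dec}+e_m$. The error $e_m(b)$ depends only on the clusters and log-couplings of levels $k\le m$ within bare distance $C\lambda^m$ of $b$, with $C$ independent of $C_0$. For fixed clusters, $e_m$ is holomorphic, and*

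$$|e_m|\le e^{-0.85\Theta},$$

*when each level-$k$ log-coupling ranges independently over the complex disc of radius $N_k^{-3}$ about its true value.*

"Independently" means that we discard each computed nearest-neighbor coupling and continue with the free variable in its place. All bounds below hold on these discs. At the true values all generators are anti-Hermitian and (S6) is an identity for $H$.

The method uses iterated local rotations with shrinking norms [10–12] and relative form bounds [13]. The unfrozen sites have an extensive bandwidth, so we do not try to decouple them exactly in one step. We keep a remainder and reduce it at every later step.

### A. Normal form

A level-$m$ site is an odd block of bare sites, and consecutive blocks are separated by frozen segments. A *label* $X$ is an interval of $|X|$ level-$m$ sites, spanning a bare interval $\bar X$.

Inserting the frozen states defines an isometric homomorphism $\iota_X$ from $\mathcal A_{|X|}$ onto $\Pi_X\mathcal A_{\bar X}\Pi_X$, where $\Pi_X=\iota_X(1)$. For overlapping labels, $\iota_X(O)\iota_Y(O')=\iota_{X\cup Y}(OO')$.

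An *interaction* is a family of operators $\Phi(X)$, with norm

$$\|\Phi\|_\mu=\sup_j\sum_{X\ni j}\|\Phi(X)\|e^{\mu|X|}.$$

A commutator receives the union of the two labels. Summing over overlapping labels and using $|X|e^{-\eta|X|}\le1/\eta$ gives $\|[S,\Phi]\|_{\mu-\eta}\le4\|S\|_\mu\|\Phi\|_\mu/\eta$. Splitting $\eta$ into $j$ equal parts gives

$$\|\mathrm{ad}_S^j\Phi\|_{\mu-\eta}\le j!\,(C\|S\|_\mu/\eta)^j\|\Phi\|_\mu .\tag{S5}$$

The same proof works with an additional submultiplicative weight. It also works for a single term $\Phi$, with its norm summed over all labels.

Clusters frozen at steps $k<m$ are called *modes*. A mode $a$ has a ground projection $\pi_a$ and a scale $E_a=E_k$. Put $\Pi_a=\iota_a(\pi_a)$ and $Q_a=\iota_a(1-\pi_a)$, using the level-$k$ embedding. Modes are nested or disjoint, so these projections commute. Each mode lies inside $\bar X$ or is disjoint from it, and $\Pi_X=\prod_{a\subset\bar X}\Pi_a$.

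If a set $\mathcal F$ contains all modes nested in its members, then $1-\prod_{\mathcal F}\Pi_a\le\sum_{\mathcal F}Q_a$. An *excited term* is an operator $D_i$ with a label $X_i$ and such a set $\mathcal F_i$ in $\bar X_i$, where $\prod_{\mathcal F_i}\Pi_a$ annihilates $D_i$ on both sides. Changing the label of $\iota_X(O)$, or replacing $\iota_X(1)$ by $1$, costs an excited term. For $D=\sum D_i$ set

$$[D]=\sup_aE_a^{-1}\sum_{i:\,a\in\mathcal F_i}\|D_i\|\,e^{(\mu+1)(|X_i|-6)_+}.$$

The rate $\mu\ge12$ is fixed below in terms of $C_0$. Our induction hypothesis at level $m$ is that $H$ is equivalent to

$$\text{const}+H_0+D+\iota(V)+R,\qquad V=-\sum_bJ_bp_b+U.\tag{S6}$$

Here $H_0=\sum_a\iota_a(h_a)$. Each $h_a$ is a bounded normal operator with kernel $\pi_a$ and $\mathrm{Re}\,h_a\ge E_a(1-\pi_a)$. The terms of $U$ span at least two bonds, and

$$\|U(X)\|\le E_{m-1}\prod_{b\subset X}\frac{e^{5\Theta}J_b}{E_{m-1}},\qquad [D]\le Ce^{-\Theta_0/100},\qquad \|R\|_\mu\le e^{-N^3}.\tag{S7}$$

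At $m=0$, the operators $H_0$, $D$, $U$ and $R$ all vanish.

Let $h_X$ be the part of $H_0$ in $\bar X$. For any subfamily of $D$ with labels in $X$, Cauchy–Schwarz gives

$$\Big|\big\langle\Psi,\textstyle\sum D_i\Psi'\big\rangle\Big|\le[D]\,\max_ie^{-(\mu+1)(|X_i|-6)_+}\,\big\||h_X|^{1/2}\Psi\big\|\,\big\||h_X|^{1/2}\Psi'\big\|.\tag{S8}$$

There are $O(\lambda^m)$ modes per site, so also $\|h_X\|\le C\lambda^m|X|$ and $\|D\|_\mu\le C\lambda^m$.

### B. Reducing the old remainder

Let $K=\lceil N^4\rceil$. For an interaction $O$ whose terms are off-diagonal with respect to $\Pi_X$, define

$$S[O](X)=h_X^{-1}O(X)\Pi_X-\Pi_XO(X)h_X^{-1}.\tag{S9}$$

Then $[S[O],H_0]=-O$. Define $|O|_\mu$ like $\|O\|_\mu$, but with $\|O(X)\|$ replaced by

$$\big\||h_X|^{-1/2}O(X)\Pi_X\big\|+\big\|\Pi_XO(X)|h_X|^{-1/2}\big\|.$$

We have $\|S[O]\|_\mu\le E_{m-1}^{-1/2}|O|_\mu$ and $|O|_\mu\le2E_{m-1}^{-1/2}\|O\|_\mu$.

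Let $O_0$ be the off-diagonal part of $R$. Let $O_{j+1}$ be the off-diagonal part of $[S[O_j],D+\iota(V)]$. We claim that, for rates $\mu'\le\mu$,

$$|O_{j+1}|_{\mu'-\eta}\le C\Big([D]+\frac{N^{C_0}E_m}{\eta E_{m-1}}\Big)|O_j|_{\mu'}.$$

The second term follows from (S5) and $\|V\|_\mu\le CN^{C_0}E_m$.

For the first term, fix a source label $X$ and a resulting label $X'$, and let $d=|X'|-|X|$. Since $D_i\Pi_{X'}=0$, the block leaving the vacuum is $-\sum_iD_iS(X)\Pi_{X'}$, summed over the overlapping $X_i$ with $X_i\cup X=X'$. On the range of $S(X)\Pi_{X'}$ we have $h_{X'}=h_X$. Also $|X_i|\ge d$. So (S8) bounds this block by $C[D]e^{-(\mu+1)d}$ times the source, in the norm $|\cdot|$. This is summable over $X'$ without loss of rate. The other block is treated in the same way.

With $\eta=1/2K$, each iteration halves the norm. Conjugate (S6) by $e^S$, where $S=\sum_{j<K}S[O_j]$. The linear off-diagonal terms telescope to $O_K$. Thus $H_0+D+\iota(V)$ is unchanged, and by (S5) the remainder $R$ is replaced by three pieces. At rate $\mu-1$ they are:

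- the term $O_K$, of norm at most $2^{-K}e^{C_1N^2}$;
- terms of second order in $R$, of norm at most $e^{-2N^3+C_1N^2}$;
- block-diagonal terms, of norm at most $e^{-N^3+C_1N^2}$.

The constant $C_1$ depends only on $C_0$.

Move the excited blocks of the third piece into $D$. Its vacuum blocks have the form $\iota_X(\cdot)$, and we move those with $|X|\le N^2/4C_0$ into $U$. The longer ones stay in $R$. Lowering the rate to $\mu/2$ gains a factor $e^{-(\mu/2-1)N^2/4C_0}$ on them. We now fix $\mu$ so large that

$$\|R\|_{\mu/2}\le e^{-(N+2)^3}.\tag{S10}$$

### C. Freezing the new clusters

Enlarge the labels in $V$ so that they cut no cluster. For a pair, let $\pi_a=p$. For a triple, let $\pi_a$ be the ground projection at $x=0$.

Rotate the ground space of each triple onto $\pi_a$, using a multiple of $[p_1,p_2]$ as generator. The angle $\vartheta$ obeys $\tan2\vartheta=\sqrt{q-1}\tanh(x/2)$. On our discs the rotation is holomorphic, and it and its inverse have norm at most $e^{CN^{-3}}$. By (A1), each cluster Hamiltonian is now a constant plus an operator $h_a$ of the required form.

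Thus $V=\text{const}+\sum h_a+\Phi$, where $\Phi$ contains the weak bonds and $U$. Put $\epsilon=e^{-\Theta/100}$, and include in the norm the submultiplicative weight

$$W(X)=\prod_{\text{weak }b\subset X}\epsilon/\rho_b .$$

The weak bonds then have norm at most $C\epsilon E_m$.

By (S7) and (A3), a term of $U$ spanning $j\ge2$ bonds satisfies $\|U(X)\|W(X)\le E_me^{-14\Theta(j-1)}$. The terms added in Sec. II B have $W(X)e^{\mu|X|}\le e^{N^3/2}$ by (A2), so they are negligible. Altogether,

$$\|U\|_{\mu,W}\le e^{-9\Theta}E_m .\tag{S11}$$

Let $\Phi^{\rm od}$ be the part of $\Phi$ that is off-diagonal with respect to the new projections $\prod_{a\subset X}\pi_a$. Conjugate by $e^S$, where $S$ is given by (S9) with the new $h_a$, so that $\|S\|\le2\|\Phi^{\rm od}\|/E_m$. This removes $\Phi^{\rm od}$. By (S5), it adds terms of norm at most $CK\epsilon\|\Phi^{\rm od}\|$ and loses $1/K$ in rate.

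After $K$ rounds we have, at rate $\mu-1$ and with weight $W$,

$$\|\Phi^{\rm od}\|\le2^{-K}E_m,\qquad\|\Phi^{\rm diag}\|\le C\epsilon E_m,\qquad\sum\|S\|\le C\epsilon.\tag{S12}$$

We perform these conjugations on the bare chain through $\iota$. They commute with the old $\Pi_a$ and with the old $H_0$. In particular, they preserve the defining property of every old excited term.

Now pass to level $m+1$. Add the new $h_a$ to $H_0$, add $\Phi^{\rm od}$ to $R$, and add the excited blocks of $\Phi^{\rm diag}$ to $D$.

A vacuum block of $\Phi^{\rm diag}(X)$ acts on the new sites inside $X$. Give it the label $X'$ formed by those sites. Only boundedly many $X$ have a given nonempty $X'$. For $|X'|\le1$ the block is a scalar. For $|X'|=2$ it is a scalar plus a multiple of $p$, and these multiples define the new coupling $J'$. The remaining blocks define the new $U$. By (S12), the total for each $X'$ has norm at most

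$$C\epsilon E_m\prod_{\text{weak }b\subset X'}\rho_b/\epsilon.\tag{S13}$$

Terms of $D$ and $R$ receive the smallest new label that contains the old one. It satisfies $|X'|\le|X|/3+3$. Hence (S5), (S10) and (S12) give $\|R\|_\mu\le e^{-(N+1)^3}$ at the new level.

We also have $(|X'|-6)_+\le(|X|-6)_+/3$. So the contribution of an old term to $[D]$ grows by at most a factor $1+CN^{-3}+CK\epsilon$. The product of these factors over all levels is less than $2$.

New excited terms that involve new modes have local norm at most $C\epsilon E_m$. The other new excited terms have local norm at most $CN^{C_0}E_m$, and involve only modes with $E_a\ge E_{m-1}$. Summing over levels with (A3) restores the bound on $[D]$.

### D. The new couplings

Multiply the weak bonds by $z$ and $U$ by $z'$, and consider $J'(z,z')$ on a new bond with $r$ weak bonds. At $z'=0$, only weak bonds in this new bond and its two neighbors matter. Let $\rho$ be their largest $\rho_b$.

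The bound (S13), with $\rho_b$ replaced by $|z|\rho_b$, applies for $|z|\le\epsilon/\rho$. It shows that $J'(z,0)/z^r$ is holomorphic there and bounded by $CE_m\epsilon^{1-r}\prod\rho_b$.

Its value at $z=0$ uses each of the $r$ weak bonds exactly once, so it can be computed on the isolated segment. There our transformation block-diagonalizes the Hamiltonian to order $z^K$. The value is therefore the lowest-order level splitting, $J^{\rm dec}$.

By (S11), the bound (S13) also holds for $z=1$ and $|z'|\le\epsilon e^{9\Theta}$. The Schwarz lemma in $z$ and in $z'$ now gives

$$|J'-J^{\rm dec}|\le C(\rho+e^{-9\Theta})\,\epsilon^{-3}E_m\prod\rho_b .$$

On the other hand, $|J^{\rm dec}|\ge N^{-C}|Z_LZ_R|E_m\prod\rho_b$. If neither end is a triple, then $Z_LZ_R=1$ and $\rho\le e^{-0.9\Theta}$. Otherwise $|Z_LZ_R|\ge e^{-4\Theta}/C$ and $\rho\le e^{-10\Theta}$. In both cases $|e_m|\le e^{-0.85\Theta}$.

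The same lower bound gives $\prod(\rho_b/\epsilon)\le e^{5\Theta}J'/E_m$ on each new bond. So (S13) restores the bound on $U$.

Finally, each operation uses only data in, or adjacent to, the label it produces. The one step that shrinks a label removes less than one new bond at each end, and older margins contract by a factor of at least $3$ per level. Each term therefore depends only on data within a bounded number of sites of its label. No operation distinguishes left from right. This proves the Proposition. ∎

## III. FLOW OF THE COUPLINGS

Assume that levels $k<m$ are admissible for all $\theta$. We show that level $m$ is admissible. Iterating (S4),

$$\ell_m=\mathcal L^m\ell_0+\sum_{k<m}\mathcal L^{m-1-k}(\Sigma_k+e_k).\tag{S14}$$

### A. Behavior near a resonance

In this subsection, derivatives are taken in $\theta$ at fixed clusters, and $\langle f\rangle_m=|f'|+\omega_m|f''|$. Let $t_j$ be the phase of bare site $j$. For a level-$m$ bond $b$, define

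$$\Gamma_m(b)=\lambda^m+\sum_{k\le m}\omega_k^{-1}\,\#\{j\text{ within }C_2\lambda^m\text{ of }b:\ |t_j|\le\omega_ke^{0.67\Theta_k}\},$$

where $C_2$ is large compared with the range in the Proposition. The phases of these sites are at least $\lambda^{-m}/C$ apart. So the $k$th count is at most $C+C\lambda^m\omega_ke^{0.67\Theta_k}$, and (S2) gives $\Gamma_m\le C/\omega_m$.

**Lemma 1.** *(a) $\langle\ell_m(b)\rangle_m\le C\,\Gamma_m(b)$.*

*(b) On $|t|<\beta_m$ the function $x_m$ is $C^2$, with $|x_m'|\le C/\omega_m$ and $|x_m''|\le C/\omega_m^2$. For $0\le t<\beta_m$ we have $0.99\,\bar x_m\le x_m\le1.01\,\bar x_m$.*

*Proof.* At $m=0$ both claims follow from (2), since $x_0=t/w+O(t)$ on the window. Assume them for $k<m$. Then $\langle v_k\rangle_k\le C/\omega_k$. Cauchy estimates on the discs of the Proposition, together with the chain rule, give

$$\langle e_k(b)\rangle_k\le e^{-0.8\Theta_k}\,\Gamma_{k+1}(b).\tag{S15}$$

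The constant from (a) has been absorbed in the exponent.

Insert these bounds in (S14). The terms from $\ell_0$ and the $v_k$ sum to at most $C\Gamma_m(b)$. The sum of $\Gamma_{k+1}$ over the level-$(k+1)$ bonds inside $b$ is also at most $C\Gamma_m(b)$. Since $\sum_ke^{-0.8\Theta_k}$ is small, (a) follows with a constant that does not grow with $m$.

For (b), Eq. (S4) gives, for $k<m$ and $|t|<\beta_k$,

$$x_{k+1}=g(x_k)+\sigma_k .$$

Here $\sigma_k$ is a signed sum of two errors $e_k$ and the six level-$k$ couplings in the words $ABA$ on either side of the triple.

We first check that no cluster in range changes while $|t|<\beta_k$. The central site stays a triple at all steps $i\le k$. A change elsewhere would require $t+j\alpha\equiv\pm\beta_i$, with $0<|j|\le C\lambda^k$.

The number $j\alpha\mp\beta_i$, reduced modulo one, is a nonzero element of $\frac12\mathbb Z[\varphi]$. Its product with its Galois conjugate has modulus at least $1/4$, so its own modulus is at least $1/[C(|j|+1/\beta_i)]$. When $\beta_i\ll\lambda^{-k}$ we use instead that $j\alpha$ is at distance at least $1/(C|j|)$ from the integers. Either way the modulus is at least $\lambda^{-k}/C\gg\beta_k$. Thus $\sigma_k$ is $C^2$ on the window, and by reflection symmetry $\sigma_k(0)=0$.

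Expand the six couplings by (S14). They contain neither the ramp nor any $v_i$ of the central site. That site enters only through $O(1)$ errors at each level, which contribute at most $C\sum_{i\le k}e^{-0.8\Theta_i}/\omega_i$ to $\langle\sigma_k\rangle_k$. All other sites in range have $|t_j|\ge\lambda^{-k}/C$, so they contribute at most $CN_k\lambda^ke^{0.67\Theta_k}$. By (S2),

$$\langle\sigma_k\rangle_k\le e^{-0.75\Theta_k}/\omega_k .$$

Since $g'\le\kappa$, the quantity $\omega_k|x_k'|$ has summable increments and stays bounded. Then $|x_{k+1}''|\le\kappa|x_k''|+C/\omega_k^2$, which gives the second derivative bound.

Finally, by (S2) and the concavity of $\bar x_k$,

$$|\sigma_k(t)|\le e^{-0.08\Theta_k}\,t/\beta_k\le e^{-0.08\Theta_k}\,\bar x_k(t).$$

A concave increasing $g$ with $g(0)=0$ does not increase relative errors. The total relative error is therefore below $0.01$. ∎

### B. Sharpening and smoothing

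Write $\mathrm{Var}$ for total variation on the circle. We use three properties of $\mathcal L$ on even functions.

**(L1)** $\mathcal L1=1$ and $\mathcal L\mathbf 1_A=2+\mathbf 1_A$. Moreover $\mathrm{Var}\,\mathcal Lf\le\mathrm{Var}f$, and $\mathcal L$ preserves continuity. Indeed, the eight arcs on which $\mathcal L$ samples $f$ tile the circle. Their endpoints are $\pm\alpha/2,\pm3\alpha/2,\pm5\alpha/2,\pm7\alpha/2$. By evenness, the jump of $\mathcal Lf$ at $\alpha/2$ is a signed sum of the jumps of $f$ at four of these points, and the jump at $-\alpha/2$ uses the other four.

**(L2)** If $f$ is continuous and piecewise $C^2$, then

$$\mathrm{Var}\,\mathcal L^jf\le C(j+1)\lambda^{-j}\,(\|f'\|_\infty+\mathrm{Var}f').$$

The derivative of $\mathcal L^jf$ is $\pm\lambda^{-j}$ times an alternating sum of $O(\lambda^j)$ values of $f'$. Its even and odd terms are sums along the rotation by $2\alpha$. Koksma's inequality [14] bounds the deviation of a $P$-term sum from $P\int f'=0$ by $P\,\mathrm{Var}f'$ times the discrepancy. For a quadratic irrational the discrepancy is $O(\ln P/P)$.

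**(L3)** If $f$ is supported within $\delta/\lambda$ of $\pm\alpha/2$, then $\mathcal Lf=0$ on $B$. For $y>0$,

$$\mathcal Lf(\alpha/2+\lambda y)=f(\alpha/2+y)-f(\alpha/2-y).$$

This is read off from the pattern in Sec. I B.

**Lemma 2.** *Put $B_m=\ell_m(0)$. Then $\mathrm{Var}\,\ell_m\le CN$, and:*

- *on $B$, $\ell_m=B_m+O(\ln N)$;*
- *on $A$ at distance at least $\delta$ from its ends, $\ell_m=B_m+G_m+O(\ln N)$;*
- *on $A$ at distance at least $\lambda^m\beta_m$ from its ends, $\ell_m\ge B_m+0.95\Theta$.*

*Proof.* We treat the terms of (S14) in turn, modulo constants.

*Errors.* As the level-$(k+1)$ phase goes around its circle, the phases of the bare sites in range cover their circle a bounded number of times. Thus $\int\Gamma_{k+1}\,d\theta\le CN_ke^{0.67\Theta_k}$, and the clusters in range change at most $CN_k$ times. With (S15) and the bound on $|e_k|$, this gives $\mathrm{Var}\,e_k\le e^{-0.1\Theta_k}$. By (L1), all errors together, and also $\psi$, contribute variation $O(1)$.

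*Sources.* Lemma 1 and (S1) give

$$|v_k|+\omega_k|\partial_tv_k|+\omega_k^2|\partial_t^2v_k|\le C(1+t/\omega_k)^{-1.4}.\tag{S16}$$

Hence $\mathrm{Var}\,\Sigma_k\le C$, and so $\mathrm{Var}\,\ell_m\le CN$. Call step $k$ *resolved* if $\omega_k>\lambda^{-m}$.

For a resolved step, note that $\Sigma_k$ is continuous except for jumps of size $O(e^{-0.9\Theta_k})$ at the window edges. Remove these with an even step function. Then (L1), (L2) and (S16) bound the variation that it contributes by

$$C\min\big(1,\,N/(\lambda^m\omega_k)\big)+Ce^{-0.9\Theta_k}.$$

The sum over resolved steps is $O(\ln N)$.

For an unresolved step, split $v_k$ at $t=\delta\lambda^{-m}$. By (S16) the outer part has variation at most $C(\lambda^m\omega_k)^{0.4}$, and these bounds sum to $O(1)$. The inner part is transported by (L3).

Up to a total error $O(1)$, an unresolved step therefore contributes $0$ on $B$, and $c$ on $A$ at distance at least $\delta$ from its ends. At a distance $\lambda^mt<\delta$ from the ends it contributes

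$$\xi(x_k(t))\ \text{ if }t<\beta_k,\qquad c\ \text{ if }t\ge\beta_k .\tag{S17}$$

*The ramp.* If $(G+1)w\le\delta\lambda^{-m}$, then (L3) applies to the ramp minus $G\mathbf 1_A$. The ramp contributes $O(1)$ on $B$, and $\Lambda(t/w)-\Lambda(-t/w)+O(1)$ on $A$. Otherwise $G\le\ln N$ for small $w$, and by (L1) the ramp contributes $O(\ln N)$.

The number of unresolved steps is $m-\ln_+(w\lambda^m)/\ln\kappa+O(1)$. This proves the first two estimates.

For the third, take $t\ge\beta_m$ with $\lambda^mt<\delta$. By Lemma 1 and the concavity and monotonicity of $\xi$, the quantity (S17) is at least $0.99\,\xi(\bar x_k(\beta_m))$. Sum from the first unresolved step $k_0$. The sum telescopes to $0.99\,[\bar x_m(\beta_m)-\bar x_{k_0}(\beta_m)]$.

If $k_0\ge1$, then $\bar x_{k_0}(\beta_m)\le\beta_m/\omega_{k_0}\le\kappa\lambda^m\beta_m\le1$. If $k_0=0$, then $\bar x_0(\beta_m)=\beta_m/w\le G$. This is either supplied by the ramp or is at most $\ln N$. Since $\bar x_m(\beta_m)\ge\Theta$, the claim follows. ∎

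Evaluating (S4) at $u=0$ gives $B_{k+1}=2\ell_k(\alpha)-B_k+c+e_k(0)$. With Lemma 2, this is Eq. (5).

Now set $E_m=e^{-B_m}N^{-C}$, with $C$ large. Condition (A1) follows from Lemmas 1 and 2 and (S2). Condition (A2) follows from Lemma 2, the choice of $\delta$, and $G_m\ge\sqrt N$. Condition (A3) follows from Eq. (5). All three can be met with room to spare for $O(1)$ changes of the log-couplings.

The resulting $C_0$ depends only on $q$ and $\chi$, since we used only the range and the bound on $e_k$ from the Proposition. This closes the induction.

## IV. SPECTRUM AND THERMODYNAMICS

### A. The gap

The chain in part (i) of the Theorem is the level-$m$ bond of phase $0$. Run the procedure on this finite chain.

Its end sites have phases $\pm F_{3m+1}\alpha/2=\frac12+O(\lambda^{-m})$ modulo one. A site within distance $C\lambda^k$ of an end has phase $(F_{3m+1}+2j)\alpha/2$, up to sign, with $|j|\le C\lambda^k$. Its distance from the integers is at least $\lambda^{-m}/C$, because $F_{3m+1}$ is odd. It is also at least $\lambda^{-k}/C-C\lambda^{-m}$. So it exceeds $\beta_k$, and no level-$k$ triple lies near an end.

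By locality, the couplings of the finite and infinite chains differ only on boundedly many bonds near the ends. There (S3) is linear in the log-couplings and uses each one once. The total difference is therefore at most $C\sum_ke^{-0.85\Theta_k}\le1$, and all levels remain admissible.

At level $m$ two sites remain, and (S6) becomes

$$\text{const}+H_0+D-J\iota(p)+R,\qquad J=e^{-B_m+O(1)} .$$

By (S8), $H_0+D$ vanishes on $\Pi=\iota(1)$ and is at least $E_{m-1}/2\gg J$ on its complement. The projections $\iota(p)$ and $\Pi-\iota(p)$ are minimal in the algebra, so $R$ splits neither level. Since $\|R\|\le Ce^{-N^3}\ll J$, part (i) follows.

### B. The entropy

On a chain of $L$ sites, keep only the generators whose labels lie inside the chain. Then (S6) holds up to boundary terms of norm bounded independently of $L$. These do not affect quantities per site as $L\to\infty$.

Each frozen mode removes two sites and contributes a factor $1/q$ to the normalized trace. Hence the global vacuum projection $\Pi$ obeys $\ln\mathrm{Tr}\,\Pi=\frac12L\lambda^{-m}\ln q+o(L)$.

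By (S8), $H_0+D\ge H_0/2$. An excited mode is contained in at most $m$ modes, counting itself, and all modes that contain no excited mode are in their ground states. Therefore

$$\mathrm{Tr}\,\Pi\le\mathrm{Tr}\,e^{-(H_0+D)/T}\le\mathrm{Tr}\,\Pi\,\big(1+q^me^{-E_{m-1}/2T}\big)^L .$$

The remaining terms $\iota(V)+R$ have norm at most $L\lambda^{-m}N^Ce^{-B_m}$.

Let $\mathcal Z$ be the partition function with the constant in (S6) removed. For $T$ within a factor of $2$ of the range in part (ii), these bounds give

$$L^{-1}\,T\ln\mathcal Z=\tfrac12T\lambda^{-m}\ln q\,\big[1+O(e^{-\Theta})\big]+o(1)\qquad(L\to\infty).$$

The left side is convex in $T$, and its derivative is the entropy per site. Difference quotients on $[T/2,T]$ and $[T,2T]$ give part (ii). This completes the proof of the Theorem. ∎
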